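\documentclass[reqno]{amsart}
\usepackage{fullpage,amsthm,amssymb}
\newtheorem{ass}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\title{The Nonlinear Klein-Gordon Equation in the Long-Time Limit: Universal Behavior near an Instability Front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine how a localized disturbance invades an unstable equilibrium of the one-dimensional nonlinear Klein-Gordon equation with a general analytic potential. The data may be of any size, and they vanish to finite order $\alpha$ at the edge of their support. We prove that the front is a modulated train of order $\log t$ oscillations in a layer of width $(\log t)^2/t$ behind the light cone, and we approximate it uniformly, phase included, by solutions of an ordinary differential equation. The train obeys the self-similar law predicted by Whitham's theory, except that the constant in that law must be replaced by an explicit multiple of the rapidity. No integrability is used, and the results apply in particular to the $\phi^4$ model.
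\end{abstract}
\maketitle

\section{Introduction}
We study the long-time behavior of solutions of the Cauchy problem
\begin{equation}
u_{tt}-u_{xx}+V'(u)=0,\quad u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x),\quad x\in\mathbb{R},
\label{eq:KG}
\end{equation}
when $u=0$ is a nondegenerate local \emph{maximum} of $V$ and the data are localized. For $V(u)=\cos u-1$ this describes a chain of coupled pendula that stand upside down and receive a local push. For $V(u)=-\tfrac12u^2+\tfrac14u^4$ it describes the decay of the symmetric state of the $\phi^4$ model. In both cases the field falls into a well of $V$, and the disturbed region spreads behind an \emph{instability front}.

Such fronts have been studied at length for dissipative equations \cite{DeeL83,Saarloos03}. In a conservative system the released energy cannot disappear, and one expects it to be stored in a modulated wave train. For the integrable focusing nonlinear Schr\"odinger equation this was predicted in \cite{ElGKK93} and proved in \cite{BiondiniM17}. For \eqref{eq:KG}, Kamchatnov \cite{Kamchatnov26a,Kamchatnov26b} applied Whitham's formal averaging method \cite{Whitham65}. He predicted that the front moves at the speed of light, begins with a train of kinks, and continues as a periodic wave whose action $J$ is given by
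\begin{equation}
J=\frac{C}{\sqrt{t^2-x^2}},
\label{eq:prediction}
\end{equation}
with a constant $C$ that the method does not determine. The problem we address is whether solutions of \eqref{eq:KG} really form such a wave, and how it depends on the data.

The rigorous work closest to this problem concerns the integrable Maxwell-Bloch equations of a long laser amplifier, which contain the sine-Gordon equation as a reduction. Manakov \cite{Manakov82} and Manakov and Novokshenov \cite{ManakovN86} described the front by a Painlev\'e transcendent with a slowly varying parameter, and our approximation has this form. Using Riemann-Hilbert methods, Kotlyarov and Minakov \cite{KotlyarovM22} established a train of pulses near the light cone, and Li and Miller \cite{LiM21} established a Painlev\'e-III boundary layer. These methods need a Lax pair. The justifications of Whitham's theory in \cite{DullS09,DullKS16,BridgesKS20,BridgesKZ20} do not, but they start from data that are already slowly modulated and cover a bounded interval of slow time. We know of no previous proof that such a wave train emerges from localized data in a non-integrable equation.

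To see both the answer and the difficulty, put the right edge of the data at $x=0$ and write $t=\tau\cosh y$, $x=\tau\sinh y$. The equation becomes a forced and weakly damped oscillator:
\begin{equation}
u_{\tau\tau}+\frac1\tau u_\tau+V'(u)=\frac{1}{\tau^2}u_{yy}.
\label{eq:polar}
\end{equation}
Data that vanish like $|x|^\alpha$ produce a linear wave of size roughly $e^{\tau-\alpha y}$, so the field leaves the maximum when $\tau\approx\alpha y$. For large $y$ the right-hand side is then formally $\bo(y^{-2})$, which suggests dropping it. However, the oscillations must be followed for a time of order $y$, and the periodic waves involved are modulationally unstable (see \cite{JonesMMP13,Kamchatnov26b} for the sine-Gordon case). An error can therefore be amplified by a factor $e^{cy}$. In addition, the train begins on the separatrix, where the period is infinite. We will show that the right-hand side may nevertheless be dropped.

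\subsection{Notation and terminology.}
We write $f:=-V'$ and use the null coordinates
\begin{equation}
\xi:=t-x=\tau e^{-y},\qquad \eta:=t+x=\tau e^{y},
\end{equation}
in which the equation is $4u_{\xi\eta}=f(u)$. We call $y$ the \emph{rapidity}, and we use the same symbol for a function in all coordinate systems. The modified Bessel function of order $\beta$ is $I_\beta$. The letters $C$ and $c$ denote positive constants that may change from line to line, and $p\asymp q$ means $cq\le p\le Cq$.

\subsection{Assumptions and definition of the model solutions.}
\begin{ass}
The potential $V$ is real-analytic and bounded below, with $V(0)=V'(0)=0$ and $V''(0)=-1$. There are numbers $0<u_*<u_+$ such that $V(u_+)=0$, $V'<0$ on $(0,u_*)$, and $V'>0$ on $(u_*,u_+)$. If $V'(u_+)=0$, then $V''(u_+)<0$.
\label{ass:V}
\end{ass}
This allows a homoclinic separatrix, as for $\phi^4$, or a heteroclinic one, as for sine-Gordon. Since $V(u)\ge-Cu^2$, data in $H^1\times L^2$ give a unique global solution, which is continuous.

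Let $V_*:=V(u_*)<0$. For $V_*<e<0$ let $w_-(e)<u_*<w_+(e)$ be the roots of $V(w)=e$ in $(0,u_+)$, and set
\begin{equation}
J_\pm(e):=\pm2\int_{u_*}^{w_\pm(e)}\sqrt{2(e-V(w))}\,dw,\qquad
P_\pm(e):=J_\pm'(e)=\pm2\int_{u_*}^{w_\pm(e)}\frac{dw}{\sqrt{2(e-V(w))}}.
\end{equation}
Thus $J:=J_++J_-$ and $P:=P_++P_-$ are the action and period of the orbit of $w''=f(w)$ with energy $e$. The action of the separatrix is $J_0:=J(0)$. We also define $\gamma>0$ by
\begin{equation}
\int_w^{u_*}\frac{ds}{\sqrt{-2V(s)}}=\log\frac{\gamma}{w}+\bo(w),\quad w\downarrow0.
\label{eq:gamma}
\end{equation}

\begin{ass}
The data $(u_0,u_1)\in H^1\times L^2$ vanish for $x>0$. For some $\alpha>\tfrac12$ and all small $s>0$,
\begin{equation}
u_0(-s)=s^\alpha a_0(s),\qquad u_1(-s)=s^{\alpha-1}a_1(s),
\end{equation}
where $a_0$ and $a_1$ are $C^\infty$ up to $s=0$, and $a:=\tfrac12(a_0(0)+a_1(0)/\alpha)>0$.
\label{ass:data}
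\end{ass}
The data need not be small or analytic, and away from the edge only finite energy is required. If $V$ is even, the case $a<0$ reduces to this one by $u\mapsto-u$. The simplest example is an impulse: $u_0=0$ and $u_1$ is the indicator function of $[-1,0]$, so that $\alpha=1$ and $a=\tfrac12$.

\begin{definition}[Model solutions]
For $0<\varepsilon<u_*$, let $U(\tau;\varepsilon)$ be the regular solution of
\begin{equation}
U''+\frac1\tau U'=f(U),\quad U(0)=\varepsilon,\quad U'(0)=0,
\label{eq:model}
\end{equation}
and let $E(\tau;\varepsilon):=\tfrac12U'^2+V(U)$ be its energy. To the data we associate the function
\begin{equation}
\varepsilon(y):=a_*e^{-\alpha y},\qquad a_*:=2^\alpha\Gamma(\alpha+1)a.
\end{equation}
\end{definition}
For fixed $\varepsilon$, $U$ is a Lorentz-invariant solution of the Klein-Gordon equation. In the sine-Gordon case \eqref{eq:model} is a form of the Painlev\'e-III equation.

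\subsection{Statement of results.}
Assumptions~\ref{ass:V} and \ref{ass:data} are in force throughout.

\begin{theorem}[Uniform approximation of the front]
For every $A>0$ and $\delta>0$, the solution of \eqref{eq:KG} satisfies
\begin{equation}
u(x,t)=U(\tau;\varepsilon(y))+\bo(y^{-1+\delta}),\quad y\to+\infty,
\end{equation}
uniformly for $0<\tau\le Ay$.
\label{thm:main}
\end{theorem}
Where $\tau\asymp y$ we have $y\sim\log t$ and $t-x\sim\tau^2/(2t)$. The theorem therefore covers every layer $0<t-x\le C(\log t)^2/t$. The data enter only through the two numbers $\alpha$ and $a$. The next two results describe the wave that fills this layer. Let $\tau_1(y)<\tau_2(y)<\cdots$ be the successive times at which $U(\cdot;\varepsilon(y))$ equals $u_*$.

\begin{theorem}[Modulation law]
For every $A>\alpha$, uniformly for $\tau_1(y)\le\tau\le Ay$,
\begin{equation}
J\big(E(\tau;\varepsilon(y))\big)=\frac{\alpha J_0\,y+\bo(\log^2y)}{\sqrt{t^2-x^2}},\quad y\to+\infty.
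\label{eq:law}
\end{equation}
Moreover, for $\sigma$ in any bounded interval, the function $\sigma\mapsto u(\tau+\sigma,y)$ is within $\bo(y^{-1+\delta})$ of a periodic solution of $w''=f(w)$ having this action.
\label{thm:law}
\end{theorem}
This confirms the form of \eqref{eq:prediction} and also corrects it. For fixed data, $C$ is not a constant near the front. It is asymptotic to $\alpha J_0\log t$. As $\tau/y$ increases from $\alpha$ to infinity, the action decreases from $J_0$ to zero, so Theorem~\ref{thm:main} follows the wave from the separatrix down to arbitrarily small amplitude, through a number of oscillations of order $\log t$.

\begin{theorem}[Leading kinks]
As $y\to+\infty$ with $n\ge1$ fixed,
\begin{align}
\tau_1(y)&=\alpha y+\frac12\log(2\pi\alpha y)+\log\frac{\gamma}{a_*}+\bo\left(\frac{\log^2y}{y}\right),\\
\tau_{n+1}(y)-\tau_n(y)&=P_\pm\left(-\frac{nJ_0}{2\alpha y}\right)+\bo\left(\frac{\log^2y}{y}\right),
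\end{align}
with the upper sign for odd $n$ and the lower sign for even $n$.
\label{thm:kinks}
\end{theorem}
In particular the first kink lags behind the light cone by $(1+o(1))\alpha^2(\log t)^2/(2t)$. For sine-Gordon, $J_0=16$ and $P_\pm(e)=\log(32/|e|)+o(1)$, so that $\tau_{n+1}-\tau_n=\log(4\alpha y/n)+o(1)$. For $\phi^4$, $J_0=\tfrac43$ and $P(e)=\log(16/|e|)+o(1)$, so that consecutive pulses are separated by $\tau_{2k+1}-\tau_{2k-1}=\log(12\alpha y/k)+o(1)$.

Finally, the two thin fronts carry almost all of the released energy.
\begin{theorem}[Concentration of energy]
Suppose in addition that $V\ge V_*$ on $\mathbb{R}$, that the data are supported in $[-b,0]$, and that their reflection under $x\mapsto-b-x$ also satisfies Assumption~\ref{ass:data}, possibly with other values of $\alpha$ and $a$. If $0<d(t)\le t$ and $t\,d(t)/(\log t)^2\to\infty$, then
\begin{equation}
\int_{-b-t+d(t)}^{t-d(t)}\left[\tfrac12u_t^2+\tfrac12u_x^2+V(u)-V_*\right]dx=o(t),\quad t\to\infty,
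\label{eq:energy}
\end{equation}
while the same integral over each of $[-b-t,-b-t+d(t)]$ and $[t-d(t),t]$ is $|V_*|t+o(t)$.
\label{thm:energy}
\end{theorem}
We make no pointwise claim in the interior of the cone, and we do not treat data that vanish to infinite order at the edge.

The proof of Theorem~\ref{thm:main} has three ingredients. First, only exponentially small values of $\xi$ matter, so the data may be replaced by a finite expansion with an error that survives exponential amplification. The resulting solution is analytic in $y$ on a disk of radius almost $y$. Second, we cut the front into strips along the spacelike curves $u=u_*$. We cross each strip by an argument of Cauchy-Kovalevskaya type (cf.\ \cite{Nirenberg72}), which pays for the instability with a small loss of radius. A decomposition into integer-indexed strips, one for each superluminal kink, is used by Buckingham and Miller \cite{BuckinghamM12} for the semiclassical sine-Gordon equation, where Schlesinger transformations relate consecutive strips. Here they are related by a balance of energy. Third, two cancellations in this balance keep the accumulated error in the phase small.

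\section{Choice of Characteristic Data}
\label{sec:data}
Let $g(\xi)$ be the restriction of $u$ to the line $\eta=0$. Since $u=0$ for $\xi\le0$,
\begin{equation}
u(\xi,\eta)=g(\xi)+\frac14\int_0^\xi\!\!\int_0^\eta f(u(\xi',\eta'))\,d\eta'd\xi',\quad \xi,\eta\ge0.
\label{eq:Goursat}
\end{equation}

\begin{proposition}
For every $K$ there is a finite sum with real coefficients
\begin{equation}
\tilde g(\xi)=a\xi^\alpha+\sum_jc_j\xi^{\beta_j},\quad\beta_j>\alpha,
\label{eq:gtilde}
\end{equation}
such that $g(\xi)=\tilde g(\xi)+\bo(\xi^K)$ as $\xi\downarrow0$.
\label{prop:edge}
\end{proposition}
\begin{proof}
In the sector $0\le-\eta\le\xi$, d'Alembert's formula reads
\[
u=\frac12\big(u_0(-\xi)+u_0(\eta)\big)+\frac12\int_{-\xi}^\eta u_1(s)\,ds+\frac14\iint_{-\xi\le-\xi'\le\eta'\le\eta}f(u)\,d\eta'd\xi'.
\]
It gives $u=\bo(\xi^\alpha)$ for small $\xi$. Say that a function has an expansion to order $K$ if, up to $\bo(\xi^K)$, it is a finite sum of continuous homogeneous functions on the sector with degrees in $\{j\alpha+k:j\ge1,\ k\ge0\}$. By Taylor's theorem the terms involving $u_0$ and $u_1$ have expansions to every order. If $u$ has an expansion to order $K$, so does $f(u)$, and the double integral raises every degree and the order by $2$. By induction $u$ has expansions to every order. Setting $\eta=0$ gives the result. The term of degree $\alpha$ comes from $u_0$ and $u_1$ alone and equals $a\xi^\alpha$.
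\end{proof}

Modify $f$ outside $[-1,u_++1]$ so that it is smooth with a global Lipschitz constant $M$. For a sum $\tilde g$ of the form \eqref{eq:gtilde}, let $\tilde u$ solve \eqref{eq:Goursat} with this $f$ and with $\tilde g$ in place of $g$. It exists for all $\xi,\eta\ge0$ by iteration and is a classical solution for $\xi,\eta>0$. Most of the paper is devoted to the following statement.

\begin{proposition}
Let $A>\alpha$ and $0<\delta<\tfrac14$. For all large $L$, on the ray $y=L$,
\begin{equation}
|\tilde u(\tau,L)-U(\tau;\varepsilon(L))|\le CL^{-1+3\delta}\log L,\quad0<\tau\le AL.
\end{equation}
\label{prop:reduced}
\end{proposition}

In \S\ref{sec:linear}--\S\ref{sec:global}, constants depend only on $V$, $\tilde g$, $A$, and $\delta$, and $L$ is taken large in terms of them. We write $U(\tau):=U(\tau;\varepsilon(L))$, $E(\tau):=E(\tau;\varepsilon(L))$, and
\begin{equation}
\ell:=\log L,\quad r:=L^{1-\delta},\quad\lambda:=L^{-2\alpha-5},\quad\mu_0:=\ell^2L^{-2+2\delta},\quad\mu:=L^{-2+3\delta}.
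\end{equation}
Note that $\ell\mu_0\le\mu\le L^{-1-\delta}$. At complex arguments, $f$ denotes the analytic continuation to a fixed neighborhood of $[0,u_+]$.

\section{The Linear Stage}
\label{sec:linear}
Define $\tau_0$ and a linear function $T_0$ by
\begin{equation}
\varepsilon(L)I_0(\tau_0)=\lambda,\qquad T_0(y):=\tau_0+\alpha(y-L).
\label{eq:tauzero}
\end{equation}
We use the classical formula
\begin{equation}
I_\beta(\tau)=\frac{e^\tau}{\sqrt{2\pi\tau}}\big(1+\bo(\tau^{-1})\big),\quad\tau\to\infty,\quad|\arg\tau|\le\frac\pi4.
\label{eq:Bessel}
\end{equation}
In particular $\tau_0=\alpha L+\bo(\ell)$.

\begin{proposition}
The functions $\tilde u(T_0(y)+\sigma,y)$ and $U(\tau_0+\sigma)$ extend analytically to $|\sigma|<1$, $|y-L|<2r$, where
\begin{equation}
\tilde u(T_0(y)+\sigma,y)=\lambda e^\sigma\left(1+\bo\left(\frac{1+|y-L|}{L}\right)\right),\qquad
U(\tau_0+\sigma)=\lambda e^\sigma\big(1+\bo(L^{-1})\big).
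\label{eq:linear}
\end{equation}
These formulae may be differentiated in $\sigma$ at $\sigma=0$. Also, $|\tilde u(\tau,L)|+|U(\tau)|\le L^{-1}$ for $0<\tau\le\tau_0$.
\label{prop:linear}
\end{proposition}
\begin{proof}
The solution of $4\varphi_{\xi\eta}=\varphi$ with characteristic data $\xi^\beta$ is
\[
\varphi_\beta=\xi^\beta\,\Gamma(\beta+1)(2/\tau)^\beta I_\beta(\tau)=2^\beta\Gamma(\beta+1)e^{-\beta y}I_\beta(\tau).
\]
By Poisson's integral, $\Gamma(\beta+1)(2/\tau)^\beta I_\beta(\tau)$ is for $\beta\ge0$ an average of $e^{\tau s}$ over $s\in[-1,1]$, so its modulus is at most $e^{|\re\tau|}$. Let $\varphi:=a\varphi_\alpha+\sum_jc_j\varphi_{\beta_j}$ and $\mathcal{N}(w):=f(w)-w=\bo(w^2)$. By Riemann's formula, $H(p,q):=\tilde u(p\xi,q\eta)$ satisfies
\begin{equation}
H(p,q)=\varphi(p\xi,q\eta)+\frac{\tau^2}{4}\int_0^p\!\!\int_0^qI_0\Big(\tau\sqrt{(p-p')(q-q')}\Big)\mathcal{N}(H(p',q'))\,dq'dp'
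\label{eq:Riemann}
\end{equation}
on $[0,1]^2$. Consider this equation for complex $y$ and $\tau=T_0(y)+\sigma$ as in the statement, with $\xi^\beta:=\tau^\beta e^{-\beta y}$, in the norm $\sup|H(p,q)|e^{(1-\sqrt{pq})\re\tau}$.

The first term has norm at most $C|\xi^\alpha|e^{\re\tau}\le C\Theta$, where $\Theta:=L^{\alpha+1/2}\lambda$. By the Cauchy-Schwarz inequality, $\sqrt{(p-p')(q-q')}+\sqrt{p'q'}\le\sqrt{pq}$. Hence on a ball of radius $C\Theta$ the integral term has norm $\bo(L^2\Theta^2)$ and Lipschitz constant $\bo(L^2\Theta)=o(1)$. Iteration therefore converges to a solution that is analytic in $(\sigma,y)$, agrees with $\tilde u$ for real $(\sigma,y)$, and satisfies
\[
H(1,1)=\varphi(\xi,\eta)+\bo(L^2\Theta^2)=\varphi(\xi,\eta)+\bo(\lambda L^{-2}).
\]
By \eqref{eq:tauzero} and \eqref{eq:Bessel}, $a\varphi_\alpha=\lambda e^\sigma(\tau_0/\tau)^{1/2}(1+\bo(L^{-1}))$, and each $\varphi_{\beta_j}$ is smaller by a factor $\bo(e^{-cL})$. This proves the first formula. The same argument with $\varphi=\varepsilon(L)I_0(\tau)$ proves the second. Differentiation is justified by Cauchy's estimate. The last assertion follows from $|H(p,p)|\le C\Theta$ with $y=L$ and $\sigma=0$.
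\end{proof}

\section{The Model Problem and its Solution}
\label{sec:model}
Set $\omega_-:=1$. Set $\omega_+:=\sqrt{-V''(u_+)}$ if $V'(u_+)=0$, and $\omega_+:=1$ otherwise. We use the standard behavior of period integrals near a nondegenerate saddle: on each interval $V_*+c\le e<0$,
\begin{equation}
c\le P_\pm(e)\le\frac1{\omega_\pm}\log\frac1{|e|}+C,\qquad|P_\pm'(e)|\le\frac{C}{|e|}.
\label{eq:period}
\end{equation}
If $V'(u_+)>0$, then $P_+$ is bounded there.

Write $\tau_n:=\tau_n(L)$ for $n\ge1$, and for $n\ge0$ put
\begin{equation}
S_n:=\tau_{n+1}-\tau_n,\qquad e_n:=E(\tau_n),\qquad U_n(\sigma):=U(\tau_n+\sigma).
\end{equation}
Let $N$ be the first index with $\tau_N\ge AL+1$. In formulae with an index $n$, the sign $\pm$ is $+$ for odd $n$ and $-$ for even $n$.

\begin{proposition}
The times $\tau_1,\dots,\tau_N$ exist, and $N\le CL$. We have $c\le S_n\le C\ell$ for $0\le n<N$, and
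\begin{equation}
V_*+c\le e_n\le-cn/L,\quad1\le n\le N.
\label{eq:en}
\end{equation}
Moreover
\begin{equation}
S_0=\log\frac\gamma\lambda+\bo\left(\frac{\ell^2}{L}\right),\qquad e_1=-\frac{J_-(0)}{2\tau_0}\big(1+\bo(\ell/L)\big).
\label{eq:stepzero}
\end{equation}
For $1\le n<N$, $U$ has exactly one turning point in $(\tau_n,\tau_{n+1})$. If $\hat e_n$ is the energy there, then
\begin{equation}
S_n=P_\pm(\hat e_n)\big(1+\bo(\ell/L)\big),
\label{eq:stepn}
\end{equation}
and each of $e_n-\hat e_n$ and $\hat e_n-e_{n+1}$ equals $J_\pm(\hat e_n)(1+\bo(\ell/L))/(2\tau_n)$.
\label{prop:model}
\end{proposition}
\begin{proof}
From \eqref{eq:model} we obtain
\begin{equation}
E'=-\frac{U'^2}{\tau},\qquad\big(\tau^2(E-V_*)\big)'=2\tau(V(U)-V_*),\qquad\big(\tfrac12\tau^2U'^2\big)'=-\tau^2\big(V(U)\big)'.
\label{eq:identities}
\end{equation}
By the first identity $E\le V(\varepsilon)<0$, so $U$ stays in a compact subset of $(0,u_+)$ and $|U'|\le C$. By the second, $E\ge V_*+c$ for $\tau_0\le\tau\le2AL$.

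The equation $(\tau U')'=\tau f(U)$ shows that $U$ increases until it reaches $u_*$. By \eqref{eq:linear}, $\tfrac12U'^2=-V(U)(1+\bo(L^{-1}))$ at $\tau_0$. The third identity then gives
\[
(1-C/L)\frac{\tau_0}{\tau}\le\frac{U'}{\sqrt{-2V(U)}}\le1,\quad\tau_0\le\tau\le\tau_1.
\]
Integrating and using \eqref{eq:gamma}, we find $\tau_0\log(\tau_1/\tau_0)\le C\ell$. Hence $S_0\le C\ell$, and the displayed ratio is $1+\bo(\ell/L)$. This yields \eqref{eq:stepzero}, because $e_0=\bo(\lambda^2)$. It also shows that
\begin{equation}
U_0(\sigma)\asymp U_0'(\sigma)\asymp\lambda e^\sigma,\quad0\le\sigma\le S_0.
\label{eq:growth}
\end{equation}

Now suppose that $n\ge1$, $\tau_n<AL+1$, and $e_n\le-cn/L$. Then $|U'(\tau_n)|\ge c$. There is a first turning time $\hat\tau>\tau_n$. Otherwise $U$ would converge monotonically to a point where $f\neq0$, and $(\tau U')'=\tau f(U)$ would make $U'$ unbounded. The same equation shows that after $\hat\tau$, $U$ moves monotonically toward $u_*$ until it reaches it. A monotone leg loses energy at most $\tau_n^{-1}\int|U'||dU|\le C/L$. Thus $V_*+c\le\hat e_n\le-cn/L$, and $P_\pm(\hat e_n)\le C\ell$.

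Integrate the third identity of \eqref{eq:identities} from $\hat\tau$. Since $V(U)$ is monotone on each leg,
\begin{equation}
\frac{|U'(\tau)|}{\sqrt{2(\hat e_n-V(U(\tau)))}}\quad\text{lies between $1$ and $\hat\tau/\tau$}.
\label{eq:ratio}
\end{equation}
It follows that both $\hat\tau-\tau_n$ and $\hat\tau\log(\tau_{n+1}/\hat\tau)$ are at most $\tfrac12P_\pm(\hat e_n)$. Hence $S_n\le C\ell$, and the ratio in \eqref{eq:ratio} is $1+\bo(\ell/L)$. Using $U$ as the variable of integration gives \eqref{eq:stepn} and the two energy losses. These losses are at least $c/L$, which continues the induction. Finally, $S_n\ge c$ gives $N\le CL$.
\end{proof}

We also need the linearization about $U_n$ at slightly complex times. For a small fixed $\kappa>0$ let $\Sigma_n$ be the open $\kappa$-neighborhood of $[0,S_n]$ in $\mathbb{C}$. Define
\begin{equation}
\Lambda_0(\sigma):=\lambda e^{\re\sigma},\quad b_0:=1;\qquad
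\Lambda_n(\sigma):=e^{\omega_\pm\re\sigma},\quad b_n:=L/n\quad(1\le n<N).
\end{equation}
Note that $b_n\ge c$.

\begin{proposition}
For $0\le n<N$, $U_n$ is analytic in $\Sigma_n$, and there
\begin{equation}
\Lambda_n\le Cb_n,\qquad|U_n|+|U_n'|\le C\min(1,\Lambda_n).
\label{eq:Lambda}
\end{equation}
Let $\boldsymbol{\Phi}(\sigma,\sigma')$ be the matrix that propagates $(w,w')$ from $\sigma'$ to $\sigma$ for the equation $w''+w'/(\tau_n+\sigma)=f'(U_n)w$. Then
\begin{equation}
|\boldsymbol{\Phi}(\sigma,\sigma')|\le C\Lambda_n(\sigma)/\Lambda_n(\sigma')
\label{eq:propagator}
\end{equation}
whenever $\sigma\in\Sigma_n$ and $\sigma'$ lies on the segment from $0$ to $\sigma$.
\label{prop:propagator}
\end{proposition}
\begin{proof}
Analyticity follows from the local existence theorem, since $(U,U')$ is bounded. If $u_s$ is a zero of $f$ in $[0,u_+]$, Gronwall's inequality shows that $|U_n-u_s|+|U_n'|$ at $\sigma\in\Sigma_n$ is at most a constant times its value at the nearest point of $[0,S_n]$. So \eqref{eq:Lambda} follows from \eqref{eq:period}--\eqref{eq:stepn} and \eqref{eq:growth}.

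If $n$ is odd and $V'(u_+)>0$, then $S_n\le C$ and \eqref{eq:propagator} is clear. Otherwise let $u_s\in\{0,u_+\}$ be the saddle on the side of $u_*$ visited by $U_n$. Near $u_s$ we have $e-V(w)\ge c[(w-u_s)^2-(w_\pm(e)-u_s)^2]$ on the orbit of energy $e$. Thus \eqref{eq:ratio}, or \eqref{eq:growth} if $n=0$, gives $\int_0^{S_n}|U_n-u_s|\,d\sigma\le C$. Also $\int_0^{S_n}|U_n'|\,d\sigma\le2u_+$. The coefficients of the linear equation therefore differ from those of $w''=\omega_\pm^2w$ by functions whose absolute integrals along the segment are bounded. Gronwall's inequality gives \eqref{eq:propagator}.
\end{proof}

\section{Passage through a Single Strip}
\label{sec:strip}
\subsection{Solution of the equation in a strip.}
Fix $0\le n<N$ and put $\rho:=r/N$, so that $\rho\ge cL^{-\delta}$. Given a curve $\tau=T(y)$, the substitution $\tau=T(y)+\sigma$, $v(\sigma,y)=u(\tau,y)$ transforms \eqref{eq:polar} into
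\begin{equation}
v_{\sigma\sigma}+\frac{v_\sigma}{\tau}=f(v)+Q,\qquad
Q:=\frac{v_{yy}-2T'v_{\sigma y}+T'^2v_{\sigma\sigma}-T''v_\sigma}{\tau^2}.
\label{eq:strip}
\end{equation}
Eliminating $v_{\sigma\sigma}$ gives the equivalent expression
\begin{equation}
Q=\frac{T'^2(f(v)-v_\sigma/\tau)-T''v_\sigma+v_{yy}-2T'v_{\sigma y}}{\tau^2-T'^2}.
\label{eq:Q}
\end{equation}
We prescribe $v=v^0(y)$ and $v_\sigma=v^1(y)$ at $\sigma=0$. A function $h(y)\ge0$ will measure the distance of these data from those of $U_n$, and we set
\begin{equation}
z(y):=|T(y)-\tau_n|,\qquad\nu(y):=h(y)+\frac{\ell z(y)}{L^2}+\mu,\qquad\theta(y):=b_n\nu(y).
\label{eq:nu}
\end{equation}

\begin{proposition}
Fix $C_0$. Suppose that $T$, $v^0$, and $v^1$ are analytic in a disk $|y-y_1|<\tfrac34\rho$, where
\begin{equation}
|T'|\le C_0\ell L^\delta,\qquad|T''|\le C_0L^{2\delta},\qquad|v^0-U_n(0)|+|v^1-U_n'(0)|\le C_0\Lambda_n(0)h,
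\label{eq:hypone}
\end{equation}
and
\begin{equation}
z\le L^{1-\delta/2},\qquad\theta\le L^{-\delta/2}.
\label{eq:hyptwo}
\end{equation}
Then \eqref{eq:strip} has an analytic solution with these data on $\Sigma_n\times\{|y-y_1|<\tfrac14\rho\}$. At $y=y_1$ it satisfies, for all $\sigma\in\Sigma_n$,
\begin{equation}
|v-U_n|+|v_\sigma-U_n'|\le C\nu(y_1)\Lambda_n,\qquad|Q|\le C\mu_0\min(1,\Lambda_n).
\label{eq:stripbounds}
\end{equation}
\label{prop:strip}
\end{proposition}
\begin{proof}
Let $W=(w_1,w_2,w_3):=(v-U_n,\ v_\sigma-U_n',\ v_y/L)$. The equation becomes
\[
\partial_\sigma w_1=w_2,\qquad\partial_\sigma w_2=f'(U_n)w_1-\frac{w_2}{\tau_n+\sigma}+R,\qquad\partial_\sigma w_3=\frac1L\partial_yw_2,
\]
where
\begin{equation}
R:=\big[f(U_n+w_1)-f(U_n)-f'(U_n)w_1\big]+\left(\frac1{\tau_n+\sigma}-\frac1\tau\right)v_\sigma+Q.
\label{eq:R}
\end{equation}
Here $Q$ is given by \eqref{eq:Q} with $v_{yy}=L\partial_yw_3$ and $v_{\sigma y}=\partial_yw_2$. Extend $\boldsymbol{\Phi}$ to act as the identity on $w_3$, which preserves \eqref{eq:propagator}. We must solve
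\begin{equation}
W=\boldsymbol{\Phi}(\sigma,0)W(0)+\mathcal{K}\big(0,R,L^{-1}\partial_yw_2\big),\qquad
\mathcal{K}F(\sigma):=\int_0^\sigma\boldsymbol{\Phi}(\sigma,\sigma')F(\sigma')\,d\sigma'.
\label{eq:fixedpoint}
\end{equation}

For $F=\sum_{k\ge0}F_k(\sigma)(y-y_1)^k$ with coefficients analytic in $\Sigma_n$, define
\[
\|F\|:=\sum_{k\ge0}\sup_{\Sigma_n}|F_k|\zeta^k,\qquad
\|F\|_\Lambda:=\sum_{k\ge0}\sup_{\Sigma_n}\frac{|F_k|\zeta^k}{\Lambda_n},\qquad
\zeta(\sigma):=\frac\rho2\,2^{-|\sigma|/(S_n+\kappa)}.
\]
We have $\tfrac14\rho\le\zeta\le\tfrac12\rho$. The first norm is a Banach algebra norm, and it is at most three times the supremum over $\Sigma_n\times\{|y-y_1|<\tfrac34\rho\}$. Moreover $\|mF\|_\Lambda\le\|m\|\|F\|_\Lambda$ and $\|F\|\le Cb_n\|F\|_\Lambda$. We claim that
\begin{equation}
\|\mathcal{K}F\|_\Lambda\le C\ell\|F\|_\Lambda,\qquad
\|\mathcal{K}(m\,\partial_yF)\|_\Lambda\le\frac{C\ell}{\rho}\|m\|\|F\|_\Lambda.
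\label{eq:K}
\end{equation}
The first bound follows from \eqref{eq:propagator}, because $\zeta$ decreases along the segment of integration. For the second, the contribution of $m_j\,kF_k$ to the norm is at most a constant times the product of the corresponding terms of $\|m\|$ and $\|F\|_\Lambda$ with the supremum of
\[
\frac1{\zeta(\sigma)}\int_0^\sigma k\left(\frac{\zeta(\sigma)}{\zeta(\sigma')}\right)^k|d\sigma'|\le\frac{S_n+\kappa}{\zeta(\sigma)\log2}.
\]
Summing over $j$ and $k$ proves the claim.

Let $\bar\nu$ be the supremum of $\nu$ on the disk, and suppose that $b_n\|W\|_\Lambda$ is small. The first term of \eqref{eq:fixedpoint} has norm $\bo(\bar\nu)$; for $w_3(0)$ this uses Cauchy's estimate and $L\rho\ge1$. The bracket in \eqref{eq:R} has norm $\bo(b_n\|W\|_\Lambda^2)$. The terms containing $\partial_yW$ are linear in it, with coefficients of norm $\bo(L^{-1})$. By \eqref{eq:Lambda}, the remaining terms of $R$ have norm $\bo((L^{-2}\sup z+\mu_0)(1+\|W\|_\Lambda))$. By \eqref{eq:K}, the right-hand side of \eqref{eq:fixedpoint} therefore has norm at most
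\[
C\bar\nu(1+\|W\|_\Lambda)+C\ell b_n\|W\|_\Lambda^2+\frac{C\ell}{L\rho}\|W\|_\Lambda.
\]
On a ball of radius $C'\bar\nu$, the same estimates give the Lipschitz constant $\bo(\ell b_n\bar\nu+\ell/(L\rho))=o(1)$. Thus there is a solution with $\|W\|_\Lambda\le C\bar\nu$. The first and third equations preserve the relation $w_3=\partial_yw_1/L$, so $v=U_n+w_1$ solves \eqref{eq:strip}.

In particular $|W|\le C\min(1,\Lambda_n)$ for $|y-y_1|<\tfrac14\rho$. Cauchy's estimates for $v_{yy}=\partial_y^2w_1$ and $v_{\sigma y}=\partial_yw_2$ in \eqref{eq:Q} give the bound on $Q$. Finally, let $X$ be the supremum of $(|w_1|+|w_2|)/\Lambda_n$ at $y=y_1$. The first two components of \eqref{eq:fixedpoint} and the bound on $Q$ give $X\le C\nu(y_1)+C\ell b_nX^2$. We already know that $\ell b_nX=o(1)$, so $X\le C\nu(y_1)$.
\end{proof}

\subsection{Balance of energy.}
By the end of the strip, the deviation in \eqref{eq:stripbounds} may have grown by the large factor $b_n$. We now show that this growth is only a shift in time and hardly affects the energy.

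\begin{proposition}
In the setting of Proposition~\ref{prop:strip}, evaluate all quantities at $y=y_1$. In a disk of fixed radius about $S_n$, the equation $v(S)=u_*$ has a unique root $S$. It is simple, and
\begin{equation}
|S-S_n|+|v_\sigma(S)-U'(\tau_{n+1})|\le C\theta.
\label{eq:crossing}
\end{equation}
Put $h^+:=|\tfrac12v_\sigma(S)^2+V_*-e_{n+1}|$ and $G:=\int_0^Sv_\sigma Q\,d\sigma$. Then $|G|\le\mu$. If $n=0$, then
\begin{equation}
h^+\le C\left(\frac\nu L+\frac z{L^2}+\mu\right).
\label{eq:balancezero}
\end{equation}
If $n\ge1$, $v^0=u_*$, and $h=|\tfrac12(v^1)^2+V_*-e_n|$, then
\begin{equation}
h^+\le h+C\left(\frac{S_n}{L}+\frac{L^{-\delta/4}}{n}\right)\nu+\frac{Cz}{L^2}+|G|.
\label{eq:balance}
\end{equation}
\label{prop:balance}
\end{proposition}
\begin{proof}
Primes denote $\sigma$-derivatives. Write $w:=v-U_n$ and $s:=\tau_n+\sigma$. We have $|w|+|w'|\le C\theta$ on $\Sigma_n$, and $|U_n'(S_n)|\ge c$ by \eqref{eq:en}. Rouch\'e's theorem gives the root and \eqref{eq:crossing}. We integrate along $[0,S_n]$ followed by $[S_n,S]$. On this path $\int(|U_n'|+|v'|)|d\sigma|\le C$ by \eqref{eq:stripbounds}, so $|G|\le C\mu_0\le\mu$.

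The energy of $v$ changes by $G-\int_0^Sv'^2\,d\sigma/(T+\sigma)$, and that of $U_n$ changes by $-\int_0^{S_n}U_n'^2\,d\sigma/s$. Replacing $T+\sigma$ by $s$ costs $\bo(z/L^2)$. It remains to estimate
\[
\Delta:=\int_0^{S_n}\frac{2U_n'w'+w'^2}{s}\,d\sigma+\int_{S_n}^S\frac{v'^2}{s}\,d\sigma.
\]
Clearly $\Delta=\bo(\theta/L)$. For $n=0$ this proves \eqref{eq:balancezero}, since both initial energies are $\bo(\lambda^2)$.

For $n\ge1$ introduce the Wronskian $Y:=U_n'w'-U_n''w$. With $R$ as in \eqref{eq:R}, differentiation gives
\[
(sY)'=sU_n'R-U_n'w/s.
\]
Since $w(0)=0$, we have $Y(0)=\bo(h)$. Also $R=\bo(\theta^2+z/L^2+\mu_0)$. Hence $Y=\bo(\nu+\theta^2)$ on $[0,S_n]$. Now $2U_n'w'=(U_n'w)'+Y$, so integration by parts shows that the first integral in $\Delta$ equals
\[
\frac{U_n'(S_n)w(S_n)}{\tau_{n+1}}+\bo\left(\frac{\theta}{L^2}+\frac{S_n(\nu+\theta^2)}{L}\right).
\]
On $[S_n,S]$ we have $v'/s=U_n'(S_n)/\tau_{n+1}+\bo(\theta/L)$, while $\int_{S_n}^Sv'\,d\sigma=-w(S_n)$. The second integral therefore equals
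\[
-\frac{U_n'(S_n)w(S_n)}{\tau_{n+1}}+\bo\left(\frac{\theta^2}{L}\right).
\]
The two leading terms cancel. Since $\theta/L=\nu/n$, $S_n\ge c$, and $S_n\theta\le L^{-\delta/4}$, we obtain \eqref{eq:balance}.
\end{proof}

\section{Accuracy of the Global Model}
\label{sec:global}
\subsection{Accumulation of errors.}
\begin{proposition}
Let $1\le m\le N$. For $1\le n\le m$ let $h_n,z_n\ge0$, $\nu_n:=h_n+\ell z_n/L^2+\mu$, and $\theta_n:=L\nu_n/n$. Suppose that for some $\bar G\ge0$ and all $1\le n<m$,
\begin{equation}
h_{n+1}\le h_n+C\left(\frac{S_n}{L}+\frac{L^{-\delta/4}}{n}\right)\nu_n+\frac{Cz_n}{L^2}+\bar G,\qquad z_{n+1}\le z_n+C\theta_n.
\label{eq:recursion}
\end{equation}
Put $Z:=z_1+L\ell(h_1+\mu)+L^2\bar G$. Then, with constants independent of $m$,
\begin{equation}
z_m\le CZ,\qquad\theta_m\le C\left(L(h_1+\mu)+\frac{\ell Z}{L}+L\bar G\right).
\label{eq:accumulated}
\end{equation}
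\label{prop:recursion}
\end{proposition}
\begin{proof}
Let $Z_n:=\max_{1\le j\le n}z_j$. The coefficients of $\nu_n$ in \eqref{eq:recursion} have a bounded sum, because $\sum S_n\le\tau_N\le CL$ and $N\le CL$. The discrete Gronwall inequality gives
\begin{equation}
\nu_n\le C\left(h_1+\mu+\frac{(n+\ell)Z_n}{L^2}+n\bar G\right).
\label{eq:nubound}
\end{equation}
Consequently
\[
Z_{n+1}\le\left(1+\frac CL+\frac{C\ell}{nL}\right)Z_n+\frac{CL}{n}(h_1+\mu)+CL\bar G.
\]
The product over $n<N$ of the factors multiplying $Z_n$ is bounded, so $Z_m\le CZ$. Inserting this into \eqref{eq:nubound} gives the bound on $\theta_m$.
\end{proof}

\subsection{Construction of the strips.}
\label{sec:construction}
For $0\le n\le N$ let $D_n$ be the disk $|y-L|<2r-n\rho$. The smallest of these has radius $r$. We construct by induction functions $T_n$, $v_n^0$, and $v_n^1$ with the following properties.
\begin{itemize}
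\item They are analytic in $D_n$. For real $y$, $T_n(y)$ is real, and $v_n^0(y)$ and $v_n^1(y)$ are the values of $\tilde u$ and $\tilde u_\tau$ at $(T_n(y),y)$.
\item If $n<N$, the hypotheses of Proposition~\ref{prop:strip} hold for every $y_1\in D_{n+1}$, with $C_0$ independent of $n$ and with $h$ equal to
\[
h_0(y):=\frac{1+|y-L|}{L},\qquad h_n(y):=\left|\tfrac12v_n^1(y)^2+V_*-e_n\right|\quad(n\ge1).
\]
\end{itemize}
We write $z_n$, $\nu_n$, and $\theta_n$ for the corresponding functions \eqref{eq:nu}.

For $n=0$ both properties follow from Proposition~\ref{prop:linear}, and $z_0\le CL^{1-\delta}$ and $\theta_0\le CL^{-\delta}$ on $D_0$.

Suppose that the properties hold up to an index $n<N$. Apply Proposition~\ref{prop:strip} at each $y_1\in D_{n+1}$. The local solutions agree on overlaps, because the data determine their Taylor series in $\sigma$. They define a function $v_n(\sigma,y)$ on $\Sigma_n\times D_{n+1}$.

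For real $y$ the curve $\tau=T_n(y)$ is spacelike, since $T_n'=o(L)$. The characteristics satisfy $dy/d\tau=\pm1/\tau$, so $y$ changes by $\bo(\ell/L)=o(\rho)$ as they cross the strip. Uniqueness in the domain of dependence gives
\begin{equation}
v_n(\sigma,y)=\tilde u(T_n(y)+\sigma,y),\quad y\in D_{n+1}\cap\mathbb{R},\quad0\le\sigma<S_n+\kappa.
\label{eq:identify}
\end{equation}
Let $\hat S_n(y)$ be the root given by Proposition~\ref{prop:balance}. It is analytic in $D_{n+1}$, real for real $y$, and within $1$ of $S_n$. Define
\[
T_{n+1}:=T_n+\hat S_n,\qquad v_{n+1}^0:=u_*,\qquad v_{n+1}^1(y):=\partial_\sigma v_n(\hat S_n(y),y).
\]
The first property then holds for $m:=n+1$.

We check \eqref{eq:hypone} when $m<N$. A disk of radius $\tfrac34\rho$ centered in $D_{m+1}$ is at distance at least $(m-j-\tfrac34)\rho$ from $\partial D_{j+1}$, for $0\le j<m$. Apply Cauchy's estimate to each function $\hat S_j-S_j$ in $T_m=T_0+\sum_{j<m}\hat S_j$. This gives
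\[
|T_m'|\le\alpha+\frac1\rho\sum_{i=1}^m\frac1{i-\frac34}\le C_0\ell L^\delta,\qquad
|T_m''|\le\frac2{\rho^2}\sum_{i=1}^m\frac1{(i-\frac34)^2}\le C_0L^{2\delta}.
\]
By \eqref{eq:crossing} and \eqref{eq:en}, $|v_m^1+U'(\tau_m)|\ge|U'(\tau_m)|\ge c$. Therefore $|v_m^1-U'(\tau_m)|\le C_0h_m$. The constant $C_0$ needed here depends only on Propositions~\ref{prop:linear} and \ref{prop:model}, so it can be fixed at the outset.

To check \eqref{eq:hyptwo}, fix $y\in D_m$. By \eqref{eq:crossing} and \eqref{eq:balancezero},
\[
z_1\le CL^{1-\delta},\qquad h_1\le CL^{-1-\delta}.
\]
By \eqref{eq:crossing} and \eqref{eq:balance}, the inequalities \eqref{eq:recursion} hold with $\bar G=\mu$. Since $\delta<\tfrac14$, Proposition~\ref{prop:recursion} gives
\[
z_m\le CL^{1-\delta},\qquad\theta_m\le C\ell L^{-\delta}.
\]
For large $L$ these imply \eqref{eq:hyptwo}, and the induction is complete.

\subsection{Improvement of the error estimate. Proof of Proposition~\ref{prop:reduced}.}
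The bound $\bar G=\mu$ contributes $L^{3\delta}$ to $Z$, which is too large to locate the individual oscillations. But all the strips now exist on the disk $|y-L|<r$, so much better bounds on derivatives hold at its center. There $v_n-U_n$, its $\sigma$-derivative, and $\hat S_j-S_j$ are bounded. Cauchy's estimates at $y=L$ give
\[
|T_n'|\le\alpha+\frac Nr\le CL^\delta,\quad|T_n''|\le\frac{2N}{r^2}\le CL^{-1+2\delta},\quad
|\partial_y\partial_\sigma v_n|\le\frac Cr,\quad|\partial_y^2v_n|\le\frac C{r^2}.
\]
Write $v:=v_n(\cdot,L)$ and $S:=\hat S_n(L)$. From \eqref{eq:strip},
\[
Q=\frac{T_n'(L)^2}{\tau^2}v''+\bo(L^{-3+2\delta}),
\]
and therefore
\[
G=T_n'(L)^2\left(\left[\frac{v'^2}{2\tau^2}\right]_0^S+\int_0^S\frac{v'^2}{\tau^3}\,d\sigma\right)+\bo(L^{-3+2\delta}).
\]
For $n\ge1$ we have $v=u_*$ at both ends of the strip. The change in $\tfrac12v'^2$ is then the change in energy, which is $\bo(L^{-1})$. The change in $\tau^{-2}$ is $\bo(\ell L^{-3})$, and the integral is $\bo(L^{-3})$. Hence $G=\bo(\ell L^{-3+2\delta})$, and at $y=L$ we may take $\bar G=L^{-3+3\delta}$ in \eqref{eq:recursion}.

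At $y=L$ we also have $z_0=0$ and $\theta_0\le C/L$. By Proposition~\ref{prop:balance}, $z_1\le C/L$ and $h_1\le C\mu$. Proposition~\ref{prop:recursion} now gives
\begin{equation}
z_n(L)+\theta_n(L)\le C\ell L^{-1+3\delta},\quad0\le n\le N.
\label{eq:final}
\end{equation}
In particular $T_N(L)\ge AL$. If $T_n(L)\le\tau\le T_{n+1}(L)$, then \eqref{eq:identify}, \eqref{eq:stripbounds}, and $|U'|\le C$ show that
\[
\tilde u(\tau,L)=U\big(\tau_n+\tau-T_n(L)\big)+\bo(\theta_n(L))=U(\tau)+\bo\big(z_n(L)+\theta_n(L)\big).
\]
The range $\tau\le T_0(L)=\tau_0$ is covered by Proposition~\ref{prop:linear}. This proves Proposition~\ref{prop:reduced}.

\section{Proofs of Theorems}
\subsection{Proof of Theorem~\ref{thm:main} (Uniform approximation of the front).}
We may assume $A>\alpha$. Choose $\tilde g$ from Proposition~\ref{prop:edge} with $K=A\sqrt M+2$. Let $\hat u$ solve \eqref{eq:Goursat} with the true data $g$ and the modified nonlinearity. Take a point $(\xi,\eta)$ with $\tau\le Ay$ and $y$ large, so that $\xi\le Aye^{-y}$. On the rectangle $\mathcal{R}:=[0,\xi]\times[0,\eta]$, iteration of \eqref{eq:Goursat} gives
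\begin{equation}
|\hat u-\tilde u|\le I_0(\sqrt M\tau)\sup_{[0,\xi]}|g-\tilde g|\le Ce^{A\sqrt My}(Aye^{-y})^K\le e^{-y}.
\label{eq:compare}
\end{equation}

We claim that $\tilde u$ is within $o(1)$ of $[0,u_+]$ throughout $\mathcal{R}$. Consider a point of $\mathcal{R}$, and mark its coordinates by primes. If $\tau'\le1$, then $|\tilde u|\le I_0(\sqrt M)\sup_{[0,\xi]}|\tilde g|=o(1)$. If $\tau'>1$, then
\[
y'=\log(\tau'/\xi')\ge-\log\xi\ge y/2,
\]
so $\tau'\le2Ay'$, and Proposition~\ref{prop:reduced} applies with $2A$ in place of $A$. This proves the claim.

By \eqref{eq:compare}, $\hat u$ takes values in $[-1,u_++1]$ on $\mathcal{R}$, where $f$ was not modified. By uniqueness $\hat u=u$ on $\mathcal{R}$. The theorem follows from \eqref{eq:compare} and Proposition~\ref{prop:reduced}, in which $\delta$ may be taken arbitrarily small.

\subsection{Proof of Theorem~\ref{thm:law} (Modulation law).}
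Take $L=y$ and use Proposition~\ref{prop:model}. Let $1\le n\le N-2$. Between $\tau_n$ and $\tau_{n+2}$ the energy changes by $\bo(L^{-1})$ and stays below $-cn/L$. By \eqref{eq:period}, $P_\pm$ changes by $\bo(1/n)$ and $J_\pm$ by $\bo(\ell/L)$. Adding the contributions of the two strips gives
\[
\tau_{n+2}-\tau_n=P(e_n)+\bo\left(\frac1n+\frac{\ell^2}{L}\right),\qquad
e_{n+2}-e_n=-\frac{J(e_n)}{\tau_n}+\bo\left(\frac\ell{L^2}\right).
\]
Since $J'=P$,
\[
J(e_{n+2})-J(e_n)=-\frac{P(e_n)J(e_n)}{\tau_n}+\bo\left(\frac1{nL}+\frac{\ell^2}{L^2}\right).
\]
It follows that $\tau_{n+2}J(e_{n+2})-\tau_nJ(e_n)=\bo(1/n+\ell^2/L)$. The sum of these errors over $n\le CL$ is $\bo(\ell^2)$. Within one strip $\tau J(E)$ changes by $\bo(\ell)$, and $\tau_1J(e_1)=\alpha J_0L+\bo(\ell)$. This proves \eqref{eq:law}.

On a bounded interval of $\sigma$, dropping the damping term in \eqref{eq:model} changes $U(\tau+\sigma)$ by $\bo(L^{-1})$. The last assertion thus follows from Theorem~\ref{thm:main}.

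\subsection{Proof of Theorem~\ref{thm:kinks} (Leading kinks).}
Again take $L=y$. From \eqref{eq:tauzero} and \eqref{eq:Bessel},
\[
\tau_0=\alpha L+\frac12\log(2\pi\alpha L)+\log\frac{\lambda}{a_*}+\bo(\ell/L).
\]
Adding $S_0$ from \eqref{eq:stepzero} gives the formula for $\tau_1$.

For fixed $n$ we have $\tau_n=\alpha L+\bo(\ell)$ and $J_\pm(\hat e_n)=J_\pm(0)+\bo(\ell/L)$. Before the first turning point, and between any two consecutive ones, $U$ traverses one leg on each side of $u_*$. By Proposition~\ref{prop:model},
\[
\hat e_n=-\frac{nJ_0}{2\alpha L}\big(1+\bo(\ell/L)\big).
\]
The formula for $\tau_{n+1}-\tau_n$ follows from \eqref{eq:stepn} and \eqref{eq:period}.

\subsection{Proof of Theorem~\ref{thm:energy} (Concentration of energy).}
The integrand in \eqref{eq:energy} equals $u_\xi^2+u_\eta^2+V(u)-V_*$ and is at least $u_\xi^2$. By conservation of energy, its integral over $[-b-t,t]$ is $2|V_*|t+\bo(1)$. It therefore suffices to show that each of the two layers contributes at least $|V_*|t-o(t)$. By reflection we need only treat the right one.

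Finite-energy solutions satisfy the local conservation law
\[
\partial_t\big(u_\xi^2+\tfrac12V(u)\big)+\partial_x\big(u_\xi^2-\tfrac12V(u)\big)=0.
\]
Fix $0<\vartheta<1$ and $A>4\alpha/\sqrt\vartheta$. Put $\xi_*:=A^2(\log t)^2/(2t)$, which is less than $d(t)$ for large $t$. By the proof of Theorem~\ref{thm:main}, $u$ takes values in $[-1,u_++1]$ in the region $0\le\xi\le\xi_*$ at times up to $t$. Integrating the conservation law over this region gives
\begin{equation}
\int_{t-\xi_*}^tu_\xi^2\,dx=-\int_0^tV\big(u(t'-\xi_*,t')\big)\,dt'+\bo(1),
\label{eq:flux}
\end{equation}
where the arguments of $u$ are $(x,t)$.

On the line $\xi=\xi_*$, for $\vartheta t\le t'\le t$, we have $y=(1+o(1))\log t$ and $\tfrac12A\sqrt\vartheta\,y\le\tau\le2Ay$. There Theorems~\ref{thm:main} and \ref{thm:law} give
\[
V(u)\le E+o(1)\le e_A+o(1),\qquad e_A:=J^{-1}\left(\frac{3\alpha J_0}{A\sqrt\vartheta}\right).
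\]
For $t'\le\vartheta t$ we have $V(u)\le C$, with $C$ depending only on $V$. By \eqref{eq:flux},
\[
\liminf_{t\to\infty}\frac1t\int_{t-d(t)}^tu_\xi^2\,dx\ge(1-\vartheta)|e_A|-C\vartheta.
\]
Since $e_A\to V_*$ as $A\to\infty$, letting $A\to\infty$ and then $\vartheta\to0$ completes the proof.

\end{document}
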